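\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Hess}{\mathcal{H}}
\newcommand{\HHess}{\mathscr{H}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\wpp}{\mathbf{p}}
\newcommand{\wq}{\mathbf{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\define}{\textbf}

\begin{document}

\title{Monk's rule and classes of Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

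\begin{abstract}
Anderson and Tymoczko showed that the Schubert coefficients of a regular semisimple Hessenberg variety of one-row shape count certain paths in the Bruhat graph. We give a short proof. When the class is expanded in powers of a Schubert divisor, each coefficient is a single Schubert class, and Monk's rule then produces the paths. We also count the paths in closed form. The same elementary tools recover their formula for the stable range and their theorem on regular nilpotent Hessenberg schemes. Neither double Schubert polynomials nor the general degeneracy locus formula is needed.
\end{abstract}

\maketitle

\section{Introduction}

Every subvariety of the flag variety $\Fl=GL_n/B$ has a cohomology class which is a nonnegative combination of Schubert classes, and it is a basic problem to say what the coefficients count. Anderson and Tymoczko \cite{at} solved this problem for two families of regular semisimple Hessenberg varieties. The purpose of this paper is to give a short proof of their main theorem, which concerns the family indexed by one-row partitions.

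Regular semisimple Hessenberg varieties \cite{mps} are indexed by partitions $\lambda$ contained in the staircase $(n-1,\ldots,1)$; we recall the definitions in Section \ref{sec:hess}. Write $\Hess_\lambda$ for such a variety, and $\Omega_u$ for the Schubert variety of codimension $\ell(u)$ attached to $u\in S_n$. A \emph{restricted path} is a sequence of permutations in which each step exchanges the first entry with another entry and lowers the length by one. The following is \cite[Theorem 6.3]{at}.

\medskip

\noindent {\bf Theorem \ref{thm:rows}.} {\em Let $1\leq k\leq n-1$, and let $u\in S_n$ have length $k$. The coefficient of $[\Omega_u]$ in $[\Hess_{(k)}]$ counts the restricted paths $u=u_1,\ldots,u_p$, with any number $p$ of terms, for which $u_p=s_{n-p}s_{n-p-1}\cdots s_{n-k}$.}

\medskip

The original proof shows that the coefficients and the numbers of paths obey a common recursion in $n$. The recursion has three kinds of terminal cases. In each of them the paths are enumerated and the coefficient is computed, using a normal form for permutations and a second induction. We replace this argument with the identity
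\begin{equation}\label{eq:key}
[\Hess_{(k)}]=\prod_{i=n-k+1}^{n}(x_1-x_i)
=\sum_{p=1}^{k+1}x_1^{p-1}\,[\Omega_{s_{n-p}\cdots s_{n-k}}],
\end{equation}
obtained by multiplying out the product. By Monk's rule \cite{monk}, each factor $x_1$ accounts for one step of a restricted path, and the theorem follows. Reading the paths upward, as \eqref{eq:key} suggests, also makes them easy to count; Corollary \ref{cor:closed} lists all the coefficients.

The ingredients of this proof are known. The product formula for $[\Hess_\lambda]$ is from \cite{at}. Abe, Fujita, and Zeng \cite{afz} obtained it as an Euler class for irreducible regular Hessenberg varieties, and a different polynomial representative appears in \cite{itw}. Identity \eqref{eq:key} is a special case of an expression for $[\Hess_\lambda]$ as a sum of products of Schubert classes. That expression is derived in \cite[\S3]{at} from the Cauchy formula and duality, but it is not applied there to rows; see \cite{kss} for a degeneration yielding sums of this kind. Harada, Horiguchi, Masuda, and Park \cite[\S2]{hhmp} combine it with Monk's rule in an example with $n=4$. Closest to our point of view is a remark of Nadeau and Tewari \cite[\S1.2]{nt}, that the cases settled in \cite{at} are ones for which product rules are available. We have not found the deduction below written out. It uses neither the Cauchy formula nor duality, and we prove both the product formula and the case of Monk's rule that it requires.

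The second family treated by Anderson and Tymoczko is the \emph{stable range} \cite[Theorem 5.5]{at}. Let $w(\lambda)$ be the dominant permutation of shape $\lambda$, and let $w_0$ be the longest element of $S_n$.

\medskip

\noindent {\bf Theorem \ref{thm:stable}.} {\em If $w(\lambda)\in S_k$ and $2k\leq n$, then $[\Hess_\lambda]=\sum[\Omega_{u\,w_0vw_0}]$, summed over the factorizations $w(\lambda)=v^{-1}u$ with $\ell(u)+\ell(v)=|\lambda|$.}

\medskip

Here our argument is about as long as theirs, but it assumes less: the Leibniz rule takes the place of the theory of double Schubert polynomials. We also give a direct proof of their application \cite[Theorem 7.6]{at}.

\medskip

\noindent {\bf Theorem \ref{thm:nilp}.} {\em The regular nilpotent Hessenberg scheme of shape $(k)$ is reduced for $k<n-1$. For $k=n-1$, its support is a Schubert variety $\Omega_{s_{n-1}\cdots s_1}$, and its class is $[\Hess_{(n-1)}]=n[\Omega_{s_{n-1}\cdots s_1}]$.}

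\medskip

Section \ref{sec:basic} collects notation and standard facts, and Section \ref{sec:hess} establishes the product formula. The main theorem is proved in Section \ref{sec:rows}. Sections \ref{sec:stable} and \ref{sec:nilp} contain the other two theorems, and are not needed for the first.

\section{Basic setup}\label{sec:basic}

\subsection{Permutations and words}

We write $s_{ij}$ for the transposition of $i$ and $j$, and $s_a=s_{a,a+1}$. Permutations are composed as functions, so right multiplication by $s_{ij}$ exchanges the entries in positions $i$ and $j$ of the one-line notation. A \define{word} is a sequence $\wa=a_1\cdots a_r$ of letters from $\{1,\ldots,n-1\}$, and we set $s_{\wa}=s_{a_1}\cdots s_{a_r}$. The word is \define{reduced} if $\ell(s_{\wa})=r$.

\subsection{Flag varieties}

Our conventions are those of \cite{at,flags}. Let $\Fl$ be the variety of complete flags $F_\bullet$ in $\C^n$, with tautological bundles $0=V_0\subset V_1\subset\cdots\subset V_n$. Put $x_i=c_1(V_{n+1-i}/V_{n-i})$. Then $H^*(\Fl)=\Z[x_1,\ldots,x_n]/I$, where $I$ is generated by the symmetric polynomials without constant term. For a fixed flag $E_\bullet$, the \define{Schubert varieties} are
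\[
\Omega_w=\bigl\{F_\bullet \bigm| \rk(E_p\to\C^n/F_{n-q})\leq\#\{i\leq q\mid w(i)\leq p\}\text{ for all }p,q\bigr\}.
\]
Their classes form a basis of $H^*(\Fl)$.

\subsection{Schubert polynomials}

Let $\partial_af=(f-s_af)/(x_a-x_{a+1})$, and let $\partial_{\wa}=\partial_{a_1}\cdots\partial_{a_r}$. The class $[\Omega_w]$ is represented by the \define{Schubert polynomial} $\Sch_w$, which is homogeneous of degree $\ell(w)$. One has $\Sch_e=1$, and $\partial_a\Sch_w$ is $\Sch_{ws_a}$ if $\ell(ws_a)<\ell(w)$ and is zero otherwise \cite{flags,mac}. Consequently, for any word $\wa$ with $\ell(w)$ letters,
\begin{equation}\label{eq:dual}
\partial_{\wa}\Sch_w=\begin{cases}1&\text{if }s_{\wa}=w,\\0&\text{otherwise.}\end{cases}
\end{equation}
The operators $\partial_a$ preserve $I$. So if $f$ is homogeneous of degree $\ell(u)$ and $\wa$ is a reduced word for $u$, then
\begin{equation}\label{eq:coeff}
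\partial_{\wa}f\ \text{ is the coefficient of $[\Omega_u]$ in the class of $f$.}
\end{equation}

\subsection{Monk's rule}

Iterating the Leibniz rule $\partial_a(x_if)=x_{s_a(i)}\partial_af+(\partial_ax_i)f$ gives, for any word $\wa$,
\begin{equation}\label{eq:leibniz}
\partial_{\wa}(x_if)=x_{s_{\wa}(i)}\,\partial_{\wa}f+\sum_{\wa=\wpp a\wq}\bigl(\partial_ax_{s_{\wq}(i)}\bigr)\,\partial_{\wpp\wq}f.
\end{equation}
The sum has one term for each position in $\wa$: the letter there is $a$, and $\wpp$ and $\wq$ are the words before and after it. We need the following case of Monk's rule:
\begin{equation}\label{eq:monk}
x_1\,[\Omega_v]=\sum_{j\,:\ \ell(vs_{1j})=\ell(v)+1}[\Omega_{vs_{1j}}].
\end{equation}
Here is the usual derivation (compare \cite[(2.13)]{mac}). In \eqref{eq:leibniz} take $i=1$, $f=\Sch_v$, and $\wa$ a reduced word for a permutation $u$ of length $\ell(v)+1$. The first term vanishes by degree. As the position varies, $(c,d)=(s_{\wq}^{-1}(a),s_{\wq}^{-1}(a+1))$ runs once through the pairs $c<d$ with $u(c)>u(d)$, and $s_{\wpp\wq}=us_{cd}$. The factor $\partial_ax_{s_{\wq}(1)}$ is $1$ if $c=1$ and $0$ otherwise. Now \eqref{eq:dual} and \eqref{eq:coeff} give \eqref{eq:monk}.

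\section{Hessenberg schemes and their classes}\label{sec:hess}

A \define{Hessenberg function} is a nondecreasing map $h$ from $\{1,\ldots,n\}$ to itself with $h(j)\geq j$. Its \define{shape} is the partition $\lambda$ with Young diagram
\[
\lambda=\{(i,j)\mid 1\leq i\leq n-h(j)\},
\]
where $i$ indexes rows. For a matrix $X$ in the space $M_n$ of complex $n\times n$ matrices, the \define{Hessenberg variety} is
\[
\Hess(X,h)=\{F_\bullet\mid XF_j\subseteq F_{h(j)}\text{ for all }j\}.
\]
When $X$ is regular semisimple, that is, has $n$ distinct eigenvalues, we denote this variety by $\Hess_\lambda$.

Let $H=\{M\in M_n\mid M_{rj}=0\text{ for }r>h(j)\}$. This space contains the upper triangular matrices and is stable under conjugation by $B$. The bundle $K=GL_n\times^B(M_n/H)$ on $\Fl$ has rank $|\lambda|$, and the map $g\mapsto g^{-1}Xg \bmod H$ defines a section of it. The \define{Hessenberg scheme} $\HHess(X,h)$ is the zero scheme of this section. Equivalently, it is cut out by the vanishing of the maps $V_j\to V_n/V_{h(j)}$ induced by $X$. Its support is $\Hess(X,h)$.

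We use one standard fact from intersection theory \cite[\S14.1]{it}. If a section of a rank $r$ bundle on a smooth variety vanishes in codimension $r$, then its zero scheme is Cohen--Macaulay, and the class of that scheme is the top Chern class of the bundle.

The next proposition is due to Anderson and Tymoczko. We prove it by combining the smoothness argument of \cite[Theorem 6]{mps} with the Chern class computation of \cite[\S3]{afz}.

\begin{proposition}\label{prop:class}
In $H^*(\Fl)$, the class $[\Hess_\lambda]$ equals $c_{top}(K)$, and it is represented by
\[
P_\lambda=\prod_{(i,j)\in\lambda}(x_i-x_{n+1-j}).
\]
\end{proposition}

\begin{proof}
Put $Y=g^{-1}Xg$. The derivative of $g\mapsto g^{-1}Xg$ in the direction $gA$ is $[Y,A]$, so the section is transverse to zero provided that $[Y,M_n]+H=M_n$. Suppose the linear form $M\mapsto\tr(ZM)$ vanishes on this sum. Since it vanishes on $H$, the matrix $Z$ is strictly upper triangular. Since it vanishes on $[Y,M_n]$, the matrix $Z$ commutes with $Y$, and so is diagonalizable. Hence $Z=0$. Thus $\HHess(X,h)$ is smooth of codimension $|\lambda|$, and $[\Hess_\lambda]=c_{top}(K)$.

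The bundle $K$ has a filtration whose quotients are the line bundles $\Hom(V_j/V_{j-1},V_r/V_{r-1})$ for $r>h(j)$. These have first Chern classes $x_{n+1-r}-x_{n+1-j}$. Setting $i=n+1-r$ gives the product.
\end{proof}

The \define{Hessenberg coefficients} are the integers $m^{(n)}_{\lambda,u}$ defined by
\[
[\Hess_\lambda]=\sum_{u\in S_n}m^{(n)}_{\lambda,u}\,[\Omega_u].
\]

\begin{remark}
By \cite[(6.14)]{mac}, $P_\lambda$ is the specialized double Schubert polynomial $\Sch_{w(\lambda)}(x_1,\ldots,x_n;x_n,\ldots,x_1)$, so these are the coefficients studied in \cite{at}. We index shapes as in \cite[\S3]{at}, so that the row $(k)$ imposes the condition $XF_k\subseteq F_{n-1}$. The function $(n-k,n,\ldots,n)$ mentioned in \cite[\S6]{at} has the transposed shape. The two cases are equivalent: the substitution $x_i\mapsto-x_{n+1-i}$ exchanges $P_\lambda$ with $P_{\lambda'}$ and $\partial_a$ with $\partial_{n-a}$, whence $m^{(n)}_{\lambda',u}=m^{(n)}_{\lambda,w_0uw_0}$.
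\end{remark}

\section{The formula for a single row}\label{sec:rows}

Fix $1\leq k\leq n-1$. For $1\leq p\leq k+1$ let $\pi_p=s_{n-p}s_{n-p-1}\cdots s_{n-k}$; in particular $\pi_{k+1}=e$.

\begin{definition}
A \define{restricted path} with $p$ terms is a sequence $u_1,\ldots,u_p$ in $S_n$ such that, for each $i<p$, we have $\ell(u_{i+1})=\ell(u_i)-1$ and $u_{i+1}=u_is_{1j}$ for some $j$.
\end{definition}

These are the descending saturated chains in the $1$-Bruhat order of \cite{sottile}.

\begin{theorem}[Anderson--Tymoczko]\label{thm:rows}
If $u\in S_n$ has length $k$, then
\[
m^{(n)}_{(k),u}=\sum_{p=1}^{k+1}\#\{\text{restricted paths with $p$ terms from $u$ to $\pi_p$}\}.
\]
\end{theorem}

For example, take $n=5$, $k=3$, and $u=41235$. The coefficient is $3$, and the paths are
\begin{gather*}
41235\to14235,\qquad 41235\to31245\to13245,\\
41235\to31245\to21345\to12345.
\end{gather*}

The proof requires only the classical description of the special Schubert classes. Let $e_r$ denote the $r$th elementary symmetric polynomial.

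\begin{lemma}\label{lem:special}
For $m\geq1$ and $0\leq r\leq n-m$, the polynomial $f_{r,m}=e_r(-x_{m+1},\ldots,-x_n)$ represents $[\Omega_{s_{m+r-1}\cdots s_{m+1}s_m}]$.
\end{lemma}

\begin{proof}
This is clear for $r=0$. For $r\geq1$, symmetry gives $\partial_af_{r,m}=0$ when $a\neq m$, and the relation $f_{r,m}=f_{r,m+1}-x_{m+1}f_{r-1,m+1}$ gives $\partial_mf_{r,m}=f_{r-1,m+1}$. So $\partial_{m+r-1}\cdots\partial_mf_{r,m}=1$, and every other word with $r$ letters gives $0$. Apply \eqref{eq:coeff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rows}]
By Proposition \ref{prop:class} and Lemma \ref{lem:special},
\[
[\Hess_{(k)}]=\prod_{i=n-k+1}^n(x_1-x_i)=\sum_{p=1}^{k+1}x_1^{p-1}f_{k+1-p,\,n-k}=\sum_{p=1}^{k+1}x_1^{p-1}[\Omega_{\pi_p}].
\]
Applying \eqref{eq:monk} $p-1$ times, we see that the coefficient of $[\Omega_u]$ in $x_1^{p-1}[\Omega_{\pi_p}]$ is the number of restricted paths with $p$ terms from $u$ to $\pi_p$.
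\end{proof}

With the theorem proved, we can go on to count the paths. When $m=n-k\geq2$, let $w_{a,b}$ be the permutation with $a$ in position $1$, with $b$ in position $m$, and with its other entries in increasing order.

\begin{corollary}\label{cor:closed}
We have $[\Hess_{(n-1)}]=n[\Omega_{s_{n-1}\cdots s_1}]$. If $m=n-k\geq2$, then
\[
[\Hess_{(k)}]=\sum_{\substack{m\leq c\leq n\\ 2c>n+1}}[\Omega_{w_{n+1-c,\,c}}]\;+\sum_{m-1\leq b<n/2}(n-2b)\,[\Omega_{w_{n-b,\,b}}].
\]
\end{corollary}

\begin{proof}
Read the paths upward from $\pi_p$. A step exchanges the first entry $a$ with a larger entry $t$, and is allowed exactly when no entry to the left of $t$ has value strictly between $a$ and $t$.

If $k=n-1$, the entries of $\pi_p$ after the first are increasing. Each step must then exchange $a$ with $a+1$, which preserves this property. So each of the $n$ permutations $\pi_p$ starts one path, and it ends at $[n,1,\ldots,n-1]=s_{n-1}\cdots s_1$.

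Now let $m\geq2$, and consider the $w_{a,b}$ with either $a<b$ and $b\geq m$, or $a>b\geq m-1$. In such a permutation the entries in positions $2,\ldots,m-1$ are less than $b$. The entry $t$ must be either $b$ or the least entry other than $b$ that exceeds $a$. The latter is $a+1$, unless $b=a+1$, in which case it is blocked by $b$. The choice $t=b>a$ is allowed exactly when the entries in positions $2,\ldots,m-1$ are less than $a$. Hence the steps are
\begin{enumerate}
\item[(i)] $w_{a,b}\to w_{a+1,b}$, if $a<n$ and $a+1\neq b$;
\item[(ii)] $w_{a,b}\to w_{b,a}$, if $m-1\leq a<b$.
\end{enumerate}
Both stay within the family considered, and (ii) can occur at most once in a path.

Put $c=n+1-p$, so that $m\leq c\leq n$. The path starts at $\pi_p=w_{1,c}$ and takes $n-c$ steps. If it never uses (ii), it ends at $w_{n+1-c,c}$, and this is possible exactly when $n+1-c<c$. If it uses (ii) at $w_{b,c}$, it ends at $w_{n-b,b}$, and this is possible exactly when $m-1\leq b<c\leq n-b$. For given $b$ with $m-1\leq b<n/2$, there are $n-2b$ such values of $c$.
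\end{proof}

In the example above, $[\Hess_{(3)}]=[\Omega_{15234}]+[\Omega_{24135}]+3[\Omega_{41235}]+[\Omega_{32145}]$.

\section{Classes in the stable range}\label{sec:stable}

For $\lambda\subseteq(n-1,\ldots,1)$, the \define{dominant permutation} $w=w(\lambda)$ is built from left to right by taking $w(i)$ to be the $(\lambda_i+1)$st smallest unused value. It has length $|\lambda|$, and it lies in $S_k$ exactly when $\lambda\subseteq(k-1,\ldots,1)$. Its Schubert polynomial is the monomial $x^\lambda=x_1^{\lambda_1}x_2^{\lambda_2}\cdots$; see \cite[Chapter IV]{mac}.

Take a second set of variables $y_1,\ldots,y_n$, with divided differences $\partial^y_a$, and put $D_\lambda=\prod_{(i,j)\in\lambda}(x_i+y_j)$. Write $\overline{\wc}$ for the reverse of a word $\wc$. The next lemma is the dominant case of the Cauchy formula \cite[(6.3)]{mac}, in a form that can be proved one box at a time.

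\begin{lemma}\label{lem:unfold}
If the words $\wb$ and $\wc$, reduced or not, have $|\lambda|$ letters in total, then $\partial^y_{\overline{\wc}}\,\partial_{\wb}D_\lambda=\partial_{\wc\wb}\,x^\lambda$.
\end{lemma}

\begin{proof}
Both sides are $1$ if $\lambda$ is empty. Otherwise remove a corner $(i,j)$ from $\lambda$ to obtain $\mu$, and let $w=w(\mu)$. We have $\mu_i=j-1$, and $w(t)>\mu_t\geq j$ for $t<i$. Therefore $w(i)=j$.

Apply \eqref{eq:leibniz} to $D_\lambda=x_iD_\mu+y_jD_\mu$ and to $x^\lambda=x_ix^\mu$. The terms in which no letter is deleted vanish by degree. By induction, each side of the desired identity becomes a linear combination of the numbers $\partial_{\wpp\wq}x^\mu$, with one term for each decomposition $\wc\wb=\wpp a\wq$. On the right, the coefficient is always $\partial_ax_{s_{\wq}(i)}$. On the left, it is the same when the deleted letter lies in $\wb$, and it is $\partial^y_ay_{s_{\wpp}^{-1}(j)}$ when that letter lies in $\wc$. By \eqref{eq:dual}, only the terms with $s_{\wpp}s_{\wq}=w$ contribute. For these $s_{\wpp}^{-1}(j)=s_{\wq}(i)$, so the coefficients agree.
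\end{proof}

As in \cite[\S5]{at}, the role of the stable range is to keep the two sets of variables apart.

\begin{theorem}[Anderson--Tymoczko]\label{thm:stable}
Suppose $w=w(\lambda)\in S_k$ and $2k\leq n$. Then
\[
[\Hess_\lambda]=\sum_{\substack{v^{-1}u=w\\ \ell(u)+\ell(v)=\ell(w)}}[\Omega_{u\,w_0vw_0}].
\]
\end{theorem}

\begin{proof}
Let $(d_1,\ldots,d_n)=(k-1,\ldots,1,0,\ldots,0,1,\ldots,k-1)$. The polynomial $P_\lambda$ has degree at most $d_i$ in each $x_i$. Every $\partial_a$ preserves these bounds, because $|d_a-d_{a+1}|\leq1$ and $\partial_a(x_a^rx_{a+1}^t)$ has degree less than $\max(r,t)$ in each variable. Since $d_k=d_{k+1}=0$, it follows that $\partial_{\wa}P_\lambda=0$ whenever $\wa$ contains the letter $k$.

By \eqref{eq:coeff}, the permutations occurring in $[\Hess_\lambda]$ therefore lie in the subgroup generated by the $s_a$ with $a\neq k$. Each element of length $|\lambda|$ in this subgroup is uniquely $u\,w_0vw_0$, with $u\in S_k$, $v\in S_{n-k}$, and $\ell(u)+\ell(v)=|\lambda|$.

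Put $y_j=-x_{n+1-j}$ for $j\leq n-k$. In the independent variables $x_1,\ldots,x_k,y_1,\ldots,y_{n-k}$ we have $P_\lambda=D_\lambda$, and $\partial_{n-a}=\partial^y_a$ for $a<n-k$. Choose reduced words $\wb$ for $u$ and $\wc$ for $v^{-1}$. Since $w_0s_aw_0=s_{n-a}$, Lemma \ref{lem:unfold} shows that the coefficient of $[\Omega_{u\,w_0vw_0}]$ is
\[
\partial^y_{\overline{\wc}}\,\partial_{\wb}D_\lambda=\partial_{\wc\wb}\Sch_w.
\]
This is $1$ if $v^{-1}u=w$, and $0$ otherwise. Finally, in every length-additive factorization of $w\in S_k$ both factors lie in $S_k$, so all the stated terms occur.
\end{proof}

\section{Regular nilpotent Hessenberg schemes}\label{sec:nilp}

Let $N$ be nilpotent with a single Jordan block. Reducedness of $\HHess(N,h)$ is now known whenever $h(j)>j$ for all $j<n$ \cite{adgh,afz}. For a single row it can be seen by projecting to the space of hyperplanes. As in \cite{at}, the Cohen--Macaulay property reduces the question to generic points.

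\begin{theorem}[Anderson--Tymoczko]\label{thm:nilp}
Let $h$ have shape $(k)$. If $k<n-1$, then $\HHess(N,h)$ is reduced. If $k=n-1$, then its support is a Schubert variety $\Omega_{s_{n-1}\cdots s_1}$, and
\[
[\HHess(N,h)]=[\Hess_{(n-1)}]=n[\Omega_{s_{n-1}\cdots s_1}].
\]
\end{theorem}

\begin{proof}
Here $K=\Hom(V_k,V_n/V_{n-1})$. Consider the fibers of the map $F_\bullet\mapsto F_{n-1}$. The only $N$-stable hyperplane is the image of $N$. The fiber $\Omega$ over it is a Schubert variety $\Omega_{s_{n-1}\cdots s_1}$, of codimension $n-1$, and it is contained in $\HHess(N,h)$.

For any other hyperplane $W$, the map $\varphi:W\to\C^n/W$ induced by $N$ is nonzero, and on the fiber over $W$ the section of $K$ is $\varphi|_{F_k}$. If $k=n-1$, it has no zeros there. In general, at a zero, composition with $\varphi$ maps $\Hom(F_k,W/F_k)$ onto $\Hom(F_k,\C^n/W)$, so the derivative along the fiber is surjective. Thus $\HHess(N,h)$ is smooth of codimension $k$ away from $\Omega$.

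Every component of $\HHess(N,h)$ has codimension at most $k$, the rank of $K$. Hence the scheme has pure codimension $k$, is Cohen--Macaulay, and has class $c_{top}(K)=[\Hess_{(k)}]$. If $k<n-1$, no component lies in $\Omega$, so the scheme is generically reduced, and therefore reduced. If $k=n-1$, its support is $\Omega$, and Corollary \ref{cor:closed} gives its class.
\end{proof}

\begin{thebibliography}{HHMP}

\bibitem[ADGH]{adgh} H.~Abe, L.~DeDieu, F.~Galetto, and M.~Harada, \emph{Geometry of Hessenberg varieties with applications to Newton--Okounkov bodies}, Selecta Math. (N.S.) \textbf{24} (2018), 2129--2163.

\bibitem[AFZ]{afz} H.~Abe, N.~Fujita, and H.~Zeng, \emph{Geometry of regular Hessenberg varieties}, Transform. Groups \textbf{25} (2020), 305--333; arXiv:1712.09269.

\bibitem[AT]{at} D.~Anderson and J.~Tymoczko, \emph{Schubert polynomials and classes of Hessenberg varieties}, J. Algebra \textbf{323} (2010), 2605--2623. Numbering refers to arXiv:0710.3182.

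\bibitem[DPS]{mps} F.~De~Mari, C.~Procesi, and M.~A.~Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992), 529--534.

\bibitem[F1]{flags} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem[F2]{it} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[HHMP]{hhmp} M.~Harada, T.~Horiguchi, M.~Masuda, and S.~Park, \emph{The volume polynomial of regular semisimple Hessenberg varieties and the Gelfand--Zetlin polytope}, arXiv:1812.10112.

\bibitem[ITW]{itw} E.~Insko, J.~Tymoczko, and A.~Woo, \emph{A formula for the cohomology and $K$-class of a regular Hessenberg variety}, J. Pure Appl. Algebra \textbf{224} (2020), 106230.

\bibitem[KSS]{kss} A.~Knutson, M.~Sanchez, and M.~Sherman-Bennett, \emph{Permutahedra, Lusztig varieties, degenerations, and subdivisions}, arXiv:2607.02701.

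\bibitem[Ma]{mac} I.~G.~Macdonald, \emph{Notes on Schubert Polynomials}, Publications du LaCIM \textbf{6}, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem[Mo]{monk} D.~Monk, \emph{The geometry of flag manifolds}, Proc. London Math. Soc. (3) \textbf{9} (1959), 253--286.

\bibitem[NT]{nt} P.~Nadeau and V.~Tewari, \emph{The permutahedral variety, mixed Eulerian numbers, and principal specializations of Schubert polynomials}, arXiv:2005.12194.

\bibitem[So]{sottile} F.~Sottile, \emph{Pieri's formula for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 89--110.

\end{thebibliography}

\end{document}
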